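# Symmetries of Steiner bundles of any rank and of nondegenerate tensors of any format

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona and Ottaviani proved that the connected symmetry group of a rank $n$ Steiner bundle on $\mathbb P^n$ with $c_1\ge2$ comes from $SL_2$. They proved the same for nondegenerate three-dimensional matrices of boundary format, and Dionisi extended this to all boundary formats. We remove the restrictions on the rank and on the format. For Steiner bundles of any rank $r$, the connected symmetry group is isomorphic to a subgroup of $PGL_2$ as soon as $c_1>\sum_{j\ge1}\max(r-j(n-1),0)$. This bound is optimal for all $n$ and $r$. We also determine exactly the formats in which the same conclusion holds for all concise nondegenerate tensors.

## 1. Introduction

We work over $\mathbb C$. The identity component of an algebraic group $G$ is $G^0$, and $U$ is a vector space of dimension 2.

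Let $A\in V_0\otimes\dots\otimes V_p$, where
$$p\ge2,\qquad \dim V_i=k_i+1,\qquad k_0\ge k_1\ge\dots\ge k_p\ge1,\qquad s:=k_1+\dots+k_p .$$
Following [GKZ, Ch. 14], $A$ is *degenerate* if there are nonzero $u_i\in V_i^*$, $0\le i\le p$, such that the contraction of $A$ with any $p$ of them is zero. For $k_0\le s$ the hyperdeterminant exists, and $A$ is nondegenerate exactly when $\operatorname{Det}A\ne0$. The case $k_0=s$ is the *boundary format*.

We also regard $A$ as a multilinear map $f_A:V_1^*\times\dots\times V_p^*\to V_0$. We call $A$ *concise* if the values of $f_A$ span $V_0$. Let $G(A)$ be the stabilizer of $[A]$ in $\prod_{i=0}^pPGL(V_i)$. For a vector bundle $S$ on $\mathbb P^n$, put
$$\operatorname{Sym}(S)=\{g\in PGL_{n+1}:g^*S\cong S\}.$$

### Known results

Ancona and Ottaviani [AO, Theorems 2.4–2.6] studied nondegenerate tensors of boundary format. They determined the stable ones and those fixed by a one-dimensional torus. For $p=2$ they proved that $G(A)^0$ lies in the image of $SL(U)$ under suitable identifications $V_i\cong S^{k_i}U$. Correspondingly [AO, Theorem 6.14], $\operatorname{Sym}(S)^0$ lies in the image of $SL(U)$ for every Steiner bundle $S$ of rank exactly $n$ on $\mathbb P^n$ with $c_1\ge2$.

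Dionisi [D] proved the stabilizer theorem for all $p$, still in boundary format. She ended her paper by asking about the other formats. Vallès [V] gave another treatment of the $SL_2$-invariant boundary case.

To my knowledge these are the strongest results of this kind. Without nondegeneracy, stabilizers can be much larger: for concise $n\times n\times n$ tensors the maximal dimension is quadratic in $n$ [HZ]. The finiteness theorem of Bunnett and Namanya [BN] for smooth hypersurfaces in products of projective spaces does not cover multidegree $(1,\dots,1)$, which is the case of tensors.

### New results

Let $E_j$, $j\in J$, be vector spaces of dimensions $k_j+1\ge2$. A *principal $PGL_2$* in $\prod_jPGL(E_j)$ is the image of $SL(U)$ under some identifications $E_j\cong S^{k_j}U$. Call a closed connected subgroup of $\prod_j PGL(E_j)$ **small** if either

* it is contained in a principal $PGL_2$, or
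* it is a one-dimensional torus with $k_j+1$ distinct weights on each $E_j$.

A small group is therefore isomorphic to $1$, $\mathbb G_a$, $\mathbb G_m$, a Borel subgroup of $PGL_2$, or $PGL_2$. The notion does not change if the $E_j$ are replaced by their duals.

For $n\ge2$ put
$$c(n,r)=\sum_{j\ge1}\max\bigl(r-j(n-1),\,0\bigr).$$
This number is Castelnuovo's bound for the genus of a curve of degree $r+1$ in $\mathbb P^n$.

**Theorem A.** *Let $n\ge2$ and $k,r,d\ge1$. Consider vector bundles $S$ on $\mathbb P^n$ with a resolution*
$$0\to\mathcal O(-d)^{k}\to\mathcal O^{k+r}\to S\to0. \tag{1}$$

1. *If $k>c(n,r)$, then $\operatorname{Sym}(S)^0$ is small for every such $S$.*
2. *If $k\le c(n,r)$, there is such an $S$ for which $\operatorname{Sym}(S)$ contains a two-dimensional torus.*

Steiner bundles are the case $d=1$, where $k=c_1(S)$. Since $c(n,n)=1$, the bundles of [AO] form the first case, $r=n$. Part 1 applies to all ranks $r\le2n-1$ when $k\ge n+2$. In general it applies to all ranks $r\le\sqrt{2(n-1)k}$, because $c(n,r)<r^2/(2n-2)$.

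For tensors, put $\delta=1$ if $(k_1,\dots,k_p)$ is $(2,2,2)$ or is $(k,k)$ with $k\ge2$. Put $\delta=0$ otherwise.

**Theorem B.**

1. *Suppose $k_0<s$ and $(k_0,\dots,k_p)$ is not of the form $(k,k,1)$. Then every nondegenerate $A$ has finite stabilizer $G(A)$ and is stable for $\prod SL(V_i)$.*
2. *Suppose*
$$s\le k_0<k_1+2(k_2+\dots+k_p)-\delta .$$
*Then for every concise nondegenerate $A$, the group $G(A)^0$ projects isomorphically onto a small subgroup of $\prod_{i\ge1}PGL(V_i)$.*
3. *In every other format that admits concise tensors, there is a concise nondegenerate $A$ for which $G(A)$ contains a two-dimensional torus.*

For example, among the formats $N\times10\times10$ with $N\ge10$, the earlier theorems concern only $N=19$. Theorem B gives finite stabilizers for $10\le N\le18$, small connected stabilizers for $19\le N\le26$, and counterexamples for $27\le N\le100$.

Part 1 is classical in a few formats, such as $3\times3\times3$. The range in part 2 always includes the boundary format. Proposition 4 lists all tensors in that range with $\dim G(A)\ge2$.

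Theorem A and the case $k_0\ge s$ of Theorem B come from one statement, which reduces the problem exactly to additive combinatorics. Let $E_1,\dots,E_p$ be nonzero vector spaces, and let
$$f:E_1\times\dots\times E_p\to E_0$$
be a polynomial map, homogeneous of degree $d_i\ge1$ in the $i$-th variable. Call $f$ *nonsingular* if $f(u_1,\dots,u_p)\ne0$ whenever all $u_i\ne0$. Put
$$G(f)=\Bigl\{(g_0,\dots,g_p)\in\prod_{i=0}^p GL(E_i): f(g_1u_1,\dots,g_pu_p)=g_0f(u_1,\dots,u_p)\text{ for all }u\Bigr\}.$$
Fix a nonempty $J\subset\{1,\dots,p\}$ with $\dim E_j\ge2$ for $j\in J$. Let $G_J(f)$ be the image of $G(f)^0$ in $\prod_{j\in J}PGL(E_j)$.

The dimension of a finite set will mean the dimension of its affine span. Define
$$\sigma_t(J)=\min\Bigl\{|B_1+\dots+B_p|:\ \nu\ge1,\ B_i\subset\mathbb Z^\nu,\ |B_i|=\dim E_i,\ \dim\sum_{j\in J}B_j\ge t\Bigr\},$$
with $\min\emptyset=\infty$.

**Theorem C.** *Fix the spaces $E_0,\dots,E_p$, the degrees $d_i$ and the set $J$.*

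1. *There is a nonsingular $f$ such that $G_J(f)$ contains a $t$-dimensional torus if and only if $\dim E_0\ge\sigma_t(J)$.*
2. *If $\dim E_0<\sigma_2(J)$, then $G_J(f)$ is small for every nonsingular $f$.*

The proofs do not use the results of [AO] or [D]. Passing from products of subspaces to sumsets through leading terms is a familiar idea in linear analogues of additive combinatorics; see for example [BCZ]. Here it is applied to the orbits of unipotent symmetries. Multiplicities are recorded in an extra lattice coordinate.

## 2. Proof of Theorem C

**Lemma 1.** *Let $f$ be nonsingular and let $\Lambda$ be a lattice. Suppose we are given subspaces $L_i(w)\subset E_i$, for $0\le i\le p$ and $w\in\Lambda$, such that*
$$\sum_w\dim L_i(w)=\dim E_i,\qquad f\bigl(L_1(w_1)\times\dots\times L_p(w_p)\bigr)\subset L_0\Bigl(\sum d_iw_i\Bigr).$$
*For $1\le i\le p$ put*
$$B_i=\{(d_iw,y)\in\Lambda\times\mathbb Z:\ 0\le y<\dim L_i(w)\}.$$
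*Then $|B_i|=\dim E_i$ and $|B_1+\dots+B_p|\le\dim E_0$.*

*Proof.* The first assertion is clear. Take $(d_iw_i,y_i)\in B_i$ for each $i$, and put $z=\sum d_iw_i$.

The restriction of $f$ gives $\dim L_0(z)$ sections of the ample line bundle $\mathcal O(d_1,\dots,d_p)$ on $\prod_i\mathbb P(L_i(w_i))$. They have no common zero, so their number exceeds the dimension of this variety. (This is the usual proof of Hopf's lemma.) Hence
$$\dim L_0(z)>\sum_i(\dim L_i(w_i)-1)\ge\sum_i y_i .$$
So the sumset lies in $\{(z,y):0\le y<\dim L_0(z)\}$, which has $\dim E_0$ elements. ∎

In Steps 1, 3 and 4, $f$ is nonsingular and $H=G_J(f)$. Note that $\dim\sum_{j\in J}B_j$ is the dimension of the span of all differences $b-b'$ with $b,b'\in B_j$ and $j\in J$.

**Step 1: tori.** Let $T$ be a maximal torus of $G(f)^0$. Its image $\overline T$ is a maximal torus of $H$. Apply Lemma 1 with $\Lambda$ the character lattice of $T$ and $L_i(w)$ the weight spaces.

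The kernel of $T\to\overline T$ is the common kernel of the differences of two weights on the same $E_j$, $j\in J$. These differences therefore span a space of dimension $\dim\overline T$. It follows that $\dim\sum_{j\in J}B_j\ge\dim\overline T$. This proves "only if" in part 1.

If some $E_j$ with $j\in J$ has a repeated weight, then $(0,1)\in B_j-B_j$. In that case $\dim\sum_{j\in J}B_j\ge\dim\overline T+1$. We conclude:

> **(T)** If $\dim E_0<\sigma_2(J)$, then $\dim\overline T\le1$. If moreover $\dim \overline T=1$, its weights on each $E_j$, $j\in J$, are distinct.

**Step 2: examples.** Let $B_i\subset\mathbb Z^\nu$ satisfy $|B_i|=\dim E_i$ and $|\sum B_i|\le\dim E_0$. Choose coordinates $u_{i,b}$, $b\in B_i$, on $E_i$. Embed in $E_0$ the span of the Laurent monomials $x^z$, $z\in\sum B_i$. Define
$$f(u_1,\dots,u_p)=\prod_{i=1}^p\Bigl(\sum_{b\in B_i}u_{i,b}^{\,d_i}\,x^b\Bigr). \tag{2}$$
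This map is nonsingular because the Laurent polynomial ring is a domain.

Put $D=d_1\cdots d_p$. Let $\tau\in\mathbb G_m^\nu$ multiply $u_{i,b}$ by $\tau^{(D/d_i)b}$ and $x^z$ by $\tau^{Dz}$, and let it act trivially on a complement in $E_0$. Then $f$ is equivariant. The image of this torus in $\prod_{j\in J}PGL(E_j)$ has dimension $\dim\sum_{j\in J}B_j$. This completes the proof of part 1.

From now on assume $\dim E_0<\sigma_2(J)$. Identify $\operatorname{Lie}H$ with a subalgebra of $\bigoplus_{j\in J}\mathfrak{sl}(E_j)$.

**Step 3: nilpotent elements.** We prove:

> **(N)** Every nonzero nilpotent element of $\operatorname{Lie}H$ acts on each $E_j$, $j\in J$, with a single Jordan block.

Lift the given element to $\operatorname{Lie}G(f)$ and take the nilpotent part of the lift. This gives a lift $(\xi_0,\dots,\xi_p)$ with all $\xi_i$ nilpotent. Put
$$L_i(w)=\ker\xi_i\cap\operatorname{im}\xi_i^{\,w}\quad(w\ge0),\qquad L_i(w)=0\quad(w<0).$$
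For $w\ge0$, the dimension of $L_i(w)$ is the number of Jordan blocks of $\xi_i$ of size greater than $w$. So these dimensions add up to $\dim E_i$.

Let $v_i\in L_i(w_i)$ with $w_i\ge0$, and put $z=\sum d_iw_i$. Choose $u_i$ with $\xi_i^{w_i}u_i=w_i!\,v_i$. As a polynomial in $\lambda$,
$$e^{\lambda\xi_i}u_i=\lambda^{w_i}v_i+\text{terms of lower degree}.$$
By equivariance and homogeneity,
$$e^{\lambda\xi_0}f(u)=f(e^{\lambda\xi_1}u_1,\dots,e^{\lambda\xi_p}u_p)=\lambda^zf(v)+\text{terms of lower degree}.$$
Comparing coefficients gives $\xi_0^zf(u)=z!\,f(v)$ and $\xi_0^{z+1}f(u)=0$. Hence $f(v)\in L_0(z)$, and Lemma 1 applies with $\Lambda=\mathbb Z$.

For some $l\in J$ we have $\xi_l\ne0$, so $B_l$ contains $(0,0)$ and $(d_l,0)$. Suppose $\dim\ker\xi_j\ge2$ for some $j\in J$. Then $B_j$ contains $(0,0)$ and $(0,1)$. Thus $\sum_{i\in J}B_i$ is two-dimensional, and Lemma 1 gives $\dim E_0\ge\sigma_2(J)$. This contradiction proves (N).

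**Step 4: the group.** Let $\Gamma=\overline T\ltimes\Gamma_u$ be a Borel subgroup of $H$. Fix $j\in J$, and choose a basis of $E_j$ in which $\operatorname{Lie}\Gamma_u$ is strictly upper triangular. A strictly upper triangular matrix with a single Jordan block has nonzero $(1,2)$ entry. By (N), this entry is an injective linear functional on $\operatorname{Lie}\Gamma_u$. So $\dim\Gamma_u\le1$, and (T) gives $\dim\Gamma\le2$.

*Suppose $H$ is not solvable*, and let $R(H)$ be its radical. The Borel subgroup $\Gamma/R(H)$ of the nontrivial semisimple group $H/R(H)$ has dimension at least 2. Hence $R(H)=1$ and $\operatorname{Lie}H\cong\mathfrak{sl}_2$. By (N), every $E_j$ with $j\in J$ is an irreducible $\mathfrak{sl}_2$-module. So $H$ is a principal $PGL_2$.

*Suppose $H$ is solvable*, so that $H=\Gamma$. If $H$ is a torus, it is small by (T). If $H\cong\mathbb G_a$, it lies in a principal $PGL_2$ by (N) and the Jordan normal form.

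In the remaining case, $\operatorname{Lie}H$ has a basis $h\in\operatorname{Lie}\overline T$, $\xi\in\operatorname{Lie}\Gamma_u$, with $[h,\xi]=a\xi$. By (T), $h$ has distinct eigenvalues on $E_j$, so it commutes with no nonzero nilpotent operator on $E_j$. Thus $a\ne0$, and we rescale $h$ to make $a=2$.

For $j\in J$, write $\dim E_j=k_j+1$ and choose an eigenvector $v$ of $h$ outside $\xi E_j$. Then $v,\xi v,\dots,\xi^{k_j}v$ is a basis of $E_j$. The eigenvalues of $h$ on this basis increase in steps of 2 and add up to 0, so they are $-k_j,-k_j+2,\dots,k_j$. Thus $(h,\xi)$ acts on each $E_j$ as the standard pair acts on $S^{k_j}U$. So $H$ is a Borel subgroup of a principal $PGL_2$. This proves part 2. ∎

## 3. Two sumset minima

We use the elementary inequality
$$|X+X'|\ge|X|+|X'|-1 \tag{3}$$
for finite nonempty subsets of a lattice. Put
$$\Delta_n=\{(0,0),(1,0),\dots,(n-1,0),(0,1)\}\subset\mathbb Z^2 .$$

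The next lemma is the planar case of the extremal problem solved by Gardner and Gronchi [GG]. We include a short proof by compression, the method they also use.

**Lemma 2.** *Let $n\ge2$, $k\ge1$ and $r\ge0$. The following are equivalent:*

* *there are subsets $P,Q$ of some $\mathbb Z^\nu$ with $|P|=k$, $|Q|=n+1$, $Q$ not collinear, and $|P+Q|\le k+r$;*
* *$k\le c(n,r)$.*

*Proof.* Suppose $P$ and $Q$ exist. For a homomorphism $\ell:\mathbb Z^\nu\to\mathbb Z$ and a finite set $X$, define
$$Y_\ell(X)=\{(x,y)\in\mathbb Z_{\ge0}^2:\text{ at least }x+1\text{ fibres of }\ell\text{ each contain at least }y+1\text{ points of }X\}.$$
This is the Young diagram whose column heights are the sizes of the fibres. It has $|X|$ points, and its bottom row has $|\ell(X)|$ points. Applying (3) to sets of values of $\ell$, and then to the fibres, gives
$$Y_\ell(P)+Y_\ell(Q)\subset Y_\ell(P+Q).$$
The diagram $Y_\ell(Q)$ is not collinear provided $\ell$ is neither constant nor injective on $Q$. Such an $\ell$ exists because $Q$ is not collinear.

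We may therefore assume that $P$ and $Q$ are Young diagrams. Among all pairs of Young diagrams with the required properties, choose one for which the bottom row $(0,0),\dots,(b,0)$ of $Q$ is longest. Then $b\ge1$ and $(0,1)\in Q$.

Consider $\ell(x,y)=x+by$. It takes the values $0,\dots,b$ on the bottom row, and $\ell(0,1)=\ell(b,0)$. At any further point of $Q$ its value would exceed $b$. Applying $Y_\ell$ would then give an admissible pair with a longer bottom row. So there is no further point, and $Q=\Delta_n$.

Let $a_0\ge\dots\ge a_{m-1}>0$ be the row lengths of $P$. Row $i$ of $P+\Delta_n$ has at least $a_i+n-1$ points for $0\le i<m$. It has at least $a_{i-1}$ points for $1\le i\le m$. Fix $j<m$, and use the first bound for $i\le j$ and the second for $i>j$. This gives
$$k+r\ge k+a_j+(j+1)(n-1).$$
So $a_j\le r-(j+1)(n-1)$. Summing over $j$ gives $k\le c(n,r)$.

Conversely, suppose $1\le k\le c(n,r)$. Let $Q=\Delta_n$, and let $P$ be the Young diagram whose row lengths are the positive numbers $r-j(n-1)$, $j\ge1$. Then $|P|=c(n,r)$. The rows of $P+Q$ have lengths $r,\ r-(n-1),\dots$, so $|P+Q|=|P|+r$.

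Deleting the lexicographically largest point of $P$ removes the largest point of $P+Q$. Hence it does not increase $|P+Q|-|P|$. Repeat until $|P|=k$. ∎

**Lemma 3.** *Let $p\ge2$ and $k_1\ge\dots\ge k_p\ge1$. The least size of a non-collinear sumset $B_1+\dots+B_p$ in a lattice, with $|B_i|=k_i+1$, is*
$$k_1+2(k_2+\dots+k_p)+1-\delta .$$

*Proof.* Write $\kappa(X)=|X|-1$. For finite sets $P,Q$ put $a=\kappa(P)$, $b=\kappa(Q)\ge1$ and $\rho=\kappa(P+Q)-\kappa(P)$. We need two facts.

(i) *If $Q$ is collinear and $P+Q$ is not, then $\rho\ge2b$.* Indeed, $P$ meets at least two lines parallel to $Q$, and we apply (3) on each line that it meets.

(ii) *If $Q$ is not collinear, then*
$$\rho\ge2b-1\ \text{ if }a\ge b,\qquad \rho\ge2b\ \text{ if }a>b,\qquad \rho\ge2b+1\ \text{ if }a\ge\max(b+3,6).$$
Indeed, Lemma 2 gives $a+1\le c(b,\rho)$. The function $c(b,\cdot)$ is nondecreasing, and
$$c(b,2b-2)=b-1,\qquad c(b,2b-1)=b+1,\qquad c(b,2b)=\max(b+3,6).$$

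Now let $B_1+\dots+B_p$ be non-collinear. Since $|B_1|\ge2$, there is $j\ge2$ such that $B_1+B_j$ is not collinear. Start from this set, for which $\kappa>k_1$, and add the other summands one at a time. By (i) and (ii), each further summand $B_l$ increases $\kappa$ by at least $2k_l$. So the lower bound holds, even without the term $-\delta$, whenever
$$\kappa(B_1+B_j)\ge k_1+2k_j. \tag{4}$$

If $B_j$ is collinear, (4) follows from (i). If $B_1$ is collinear, (i) gives $\kappa(B_1+B_j)\ge k_j+2k_1$, which implies (4). If $B_j$ is not collinear and $k_j<k_1$, then (4) follows from (ii).

When $B_1$ is not collinear, any $j\ge2$ may be chosen. So the only remaining case is that no $B_i$ is collinear and all $k_i$ equal the same number $k\ge2$. Then (ii) gives $\kappa(B_1+B_2)\ge3k-1$, which is one less than (4). This suffices if $\delta=1$. If $\delta=0$, the missing unit is recovered in one of two ways:

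* If $k\ge3$ and $p\ge3$, then $3k-1\ge\max(k+3,6)$. So $B_3$ increases $\kappa$ by at least $2k+1$.
* If $k=2$ and $p\ge4$, then $\kappa(B_1+B_2+B_3)\ge9$. So $B_4$ increases $\kappa$ by at least $5$.

It remains to attain the bound. If $\delta=0$, take $B_1=\Delta_{k_1}$ and $B_i=\{0,\dots,k_i\}\times\{0\}$ for $i\ge2$. If $\delta=1$, use $|\Delta_k+\Delta_k|=3k$ or $|\Delta_2+\Delta_2+\Delta_2|=10$. ∎

## 4. Proof of Theorem A

The first map in (1) is a $(k+r)\times k$ matrix $M$ of forms of degree $d$. Such a matrix defines a vector bundle of rank $r$ exactly when $M(v)$ is injective for all $v\ne0$. Equivalently, the map
$$f:\mathbb C^k\times\mathbb C^{n+1}\to\mathbb C^{k+r},\qquad f(u,v)=M(v)u,$$
of bidegree $(1,d)$ is nonsingular. Every map of bidegree $(1,d)$ has this form.

Since $H^0(\mathcal O(-d))=H^1(\mathcal O(-d))=0$, the surjection in (1) is the evaluation map $H^0(S)\otimes\mathcal O\to S$. So for $g\in GL_{n+1}$, an isomorphism $S\cong g^*S$ lifts to an isomorphism of resolutions. This means that $g_0M(v)=M(gv)g_1$ for some $g_0\in GL_{k+r}$ and $g_1\in GL_k$. The converse is clear. Thus $\operatorname{Sym}(S)$ is the image of $G(f)$ in $PGL_{n+1}$, and
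$$\operatorname{Sym}(S)^0=G_{\{2\}}(f).$$

By Lemma 2, $k+r\ge\sigma_2(\{2\})$ if and only if $k\le c(n,r)$. Both parts of Theorem A now follow from Theorem C. ∎

## 5. Proof of Theorem B

Put $E_0=V_0$ and $E_i=V_i^*$ for $i\ge1$. Let $X=\prod_{i\ge1}\mathbb P(E_i)$ be the product of the spaces of lines, so $\dim X=s$. Write $\mathcal O(j)$ for $\mathcal O_X(j,\dots,j)$. Then $f_A$ is a section of $V_0\otimes\mathcal O(1)$. Let $Z\subset X$ be its zero scheme.

At a point $[u]\in Z$, the differential $T_{[u]}X\to V_0$ of this section has image $\sum_i f_A(u_1,\dots,E_i,\dots,u_p)$. By the definition of degeneracy:

> $A$ is nondegenerate if and only if this differential is surjective at every point of $Z$.

If $k_0\ge s$, the differential is never surjective. In that case $A$ is nondegenerate exactly when $Z=\emptyset$, that is, when $f_A$ is nonsingular.

If $A$ is concise, a symmetry that is scalar on $V_1,\dots,V_p$ is also scalar on $V_0$. So $G(A)$ embeds in $\prod_{i\ge1}PGL(V_i)$. After passing to duals, this identifies $G(A)^0$ with $G_{\{1,\dots,p\}}(f_A)$.

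### Part 1

Since $k_0+1\le s$ and $\mathcal O(1)$ is ample, $Z$ is nonempty. Surjectivity of the differential shows that $A$ is concise and that $Z$ is smooth of codimension $k_0+1$. By adjunction,
$$K_Z=\mathcal O_X(k_0-k_1,\dots,k_0-k_p)|_Z ,$$
which is globally generated. Hence no component of $Z$ is uniruled.

A nontrivial action of $\mathbb G_a$ or $\mathbb G_m$ on a component would make it uniruled. A connected linear algebraic group is generated by such subgroups, so $G(A)^0$ acts trivially on $Z$. Since $Z$ is reduced,
$$\operatorname{Lie}G(A)\subset H^0(X,T_X\otimes I_Z).$$

The terms of the Koszul resolution of $I_Z$ are sums of copies of $\mathcal O(-j)$, for $1\le j\le k_0+1$. So the right-hand side vanishes provided that
$$H^{j-1}(X,T_X(-j))=0\qquad(1\le j\le k_0+1). \tag{5}$$

Suppose (5) fails for some $j$ and for the summand of $T_X$ coming from the factor $\mathbb P^{k_i}$. Apply the Künneth formula. There is at least one other factor, and on each other factor $\mathcal O(-j)$ must have nonzero cohomology. This forces $j\ge2$, and that cohomology lies in top degree. Therefore
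$$H^q(\mathbb P^{k_i},T_{\mathbb P^{k_i}}(-j))\ne0,\qquad\text{where } q=j-1-(s-k_i)\le k_i-1 .$$

For $j\ge2$ and $q\le k_i-1$, the Euler sequence shows that this group is nonzero only when $q=k_i-1$ and $j=k_i+1$. This includes the case $k_i=1$, where $T_{\mathbb P^1}(-j)=\mathcal O(2-j)$. Substituting gives $s-k_i=1$. So $p=2$ and the other factor is $\mathbb P^1$. Moreover $k_i\le k_0<s=k_i+1$, so $k_0=k_i$. This is the excluded format $(k,k,1)$.

Thus (5) holds, and $G(A)$ is finite for every nondegenerate $A$. All orbits of $\prod SL(V_i)$ in the invariant affine open set $\{\operatorname{Det}\ne0\}\subset\mathbb P(\bigotimes V_i)$ then have the same dimension, so they are closed in that set. Since $\operatorname{Det}$ is an invariant and the stabilizers are finite, all these points are stable.

### Part 2

By Lemma 3, the upper bound on $k_0$ says exactly that $\dim V_0<\sigma_2(\{1,\dots,p\})$. Apply Theorem C(2) to $f_A$.

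### Part 3

First consider the format $(k,k,1)$. Take
$$A=\sum_{i=0}^ke_i\otimes e_i\otimes v_i,$$
where the $v_i\in\mathbb C^2$ are pairwise independent. The equations of $Z\subset\mathbb P^k\times\mathbb P^1$ are $x_iv_i(y)=0$ for $0\le i\le k$. They cut out $k+1$ points transversally, so $A$ is nondegenerate.

For $k\ge2$, the elements $(g,g^{-1},1)$ with $g$ diagonal give a $k$-dimensional torus in $G(A)$. For $k=1$ take $v_i=e_i$. Then the diagonal triples with $g_0g_1g_2=1$ give a two-dimensional torus in $G(A)$.

Conciseness forces $k_0+1\le\prod_{i\ge1}(k_i+1)$. So by Lemma 3 the remaining formats satisfy
$$\sigma_2(\{1,\dots,p\})\le k_0+1\le\prod_{i\ge1}(k_i+1).$$
Choose sets $B_i\subset\mathbb Z^2$ attaining the minimum in Lemma 3, and consider the map (2) with all $d_i=1$. Let $K\subset\bigotimes_{i\ge1}E_i$ be the kernel of the associated linear map. It has codimension $|\sum B_i|$, it is stable under $\mathbb G_m^2$, and it contains no nonzero decomposable tensor.

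Choose a subspace $K'\subset K$ that is spanned by weight vectors and has codimension $k_0+1$ in $\bigotimes E_i$. The quotient map $\bigotimes E_i\to(\bigotimes E_i)/K'$ is a concise nondegenerate tensor of the required format. The image of $\mathbb G_m^2$ in its stabilizer is two-dimensional, because $\sum B_i$ is not collinear. ∎

## 6. The most symmetric tensors

A concise tensor $A$ is determined up to $GL(V_0)$ by the image $W_A$ of the map $V_0^*\to V_1\otimes\dots\otimes V_p$. The group $G(A)$ is the stabilizer of this $(k_0+1)$-dimensional subspace. Write
$$S^{k_1}U\otimes\dots\otimes S^{k_p}U=S^sU\oplus R$$
as $SL(U)$-modules, and fix a Borel subgroup $\Gamma\subset SL(U)$.

**Proposition 4.** *In the range of Theorem B(2), a concise tensor $A$ is nondegenerate with $\dim G(A)\ge2$ if and only if there are identifications $V_i\cong S^{k_i}U$, $1\le i\le p$, under which*
$$W_A=S^sU\oplus W',$$
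*where $W'\subset R$ is a $\Gamma$-stable subspace of dimension $k_0-s$.*

*Proof.* Suppose $A$ is nondegenerate and $\dim G(A)\ge2$. By Theorem B(2), we can choose the identifications so that $W_A$ is $\Gamma$-stable.

The linear system $W_A$ has no base point on $X$. In particular it does not vanish at the $\Gamma$-fixed point of $X$. Evaluation at that point is the projection of $\bigotimes S^{k_i}U$ onto its one-dimensional lowest weight space. Since $W_A$ is spanned by weight vectors, it contains the lowest weight vector. That vector generates $S^sU$ under $\Gamma$. Hence $W_A=S^sU\oplus(W_A\cap R)$.

Conversely, $S^sU$ has no base point on $X$, because it corresponds to multiplication of binary forms. So every space of the stated form defines a nondegenerate tensor. Its stabilizer contains the image of $\Gamma$. ∎

**The boundary format.** If $k_0=s$, then $W'=0$. So $\dim G(A)\ge2$ only for multiplication of binary forms, which is the "identity matrix" of [AO].

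If $k_0=s$ and $G(A)^0\cong\mathbb G_m$, Lemma 1 shows that the sets of weights on $E_1,\dots,E_p$ have a sumset of size at most $s+1$. By the equality case of (3), they are arithmetic progressions with a common difference. So the torus lies in a principal $PGL_2$. This recovers the list of groups in [AO] and [D], together with their action on $V_1,\dots,V_p$.

**Beyond the boundary format.** The second alternative in the definition of "small" is already needed when $k_0=s+1$. In (2), take all $d_i=1$, $B_1=\{0,\dots,k_1-1,k_1+1\}$, and $B_i=\{0,\dots,k_i\}$ for $i\ge2$. The sumset has $s+2$ elements, and the resulting torus lies in no principal $PGL_2$.

## References

[AO] V. Ancona, G. Ottaviani, *Unstable hyperplanes for Steiner bundles and multidimensional matrices*, Adv. Geom. 1 (2001), 165–192; arXiv:math/9910046.

[BCZ] C. Bachoc, A. Couvreur, G. Zémor, *Towards a function field version of Freiman's theorem*, Algebraic Combinatorics 1 (2018), 501–521.

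[BN] D. Bunnett, C. Namanya, *Finite automorphism groups of hypersurfaces via Bott vanishing*, arXiv:2609.38572.

[D] C. Dionisi, *Stabilizers for nondegenerate matrices of boundary format and Steiner bundles*, Rev. Mat. Complut. 17 (2004); arXiv:math/0312264.

[GG] R. J. Gardner, P. Gronchi, *A Brunn–Minkowski inequality for the integer lattice*, Trans. Amer. Math. Soc. 353 (2001), 3995–4024.

[GKZ] I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[HZ] A. Holtrup, J. Zuiddam, *Concise tensors with maximal symmetries*, arXiv:2609.17280.

[V] J. Vallès, *Invariant multidimensional matrices*, arXiv:math/0401147.
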